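\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\mathcal K}

\begin{document}

\title[The quantitative nonlinear Poincar\'e inequality]{A short proof of the sharp quantitative nonlinear Poincar\'e inequality on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Neumann eigenvalue, $p$-Laplacian, Payne-Weinberger inequality, localization.}
\subjclass[2020]{35P15, 35P30, 52A40}

\begin{abstract}
Amato, Bucur and Fragal\`a proved that the first nontrivial Neumann eigenvalue of the $p$-Laplacian, on a convex domain with a power-concave weight, exceeds the Payne-Weinberger bound by a term which is quadratic in the second John semi-axis. We give a short, self-contained proof of their theorem. Before reducing to one dimension, we multiply the weight by $N-1$ affine functions, chosen so that a given test function stays admissible and its Rayleigh quotient does not increase. After this step it is enough to examine a single segment, instead of the mutual position of the cells of a partition. The proof is the same for all $p\in(1,+\infty)$ and $N\ge2$, and gives an explicit constant in every dimension.
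\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$ be an open bounded convex set of diameter $D_\Om$, let $\phi\in L^1(\Om)$ be a positive weight, and let $p\in(1,+\infty)$. The first nontrivial Neumann eigenvalue of the weighted $p$-Laplacian is
\begin{equation}\label{f:mu}
\mu_p(\Om,\phi):=\inf\left\{\frac{\int_\Om|\nabla u|^p\phi}{\int_\Om|u|^p\phi}\ :\ u\in W^{1,p}(\Om,\phi)\setminus\{0\},\ \int_\Om|u|^{p-2}u\,\phi=0\right\}.
\end{equation}
By convexity, the constraint means that $c\mapsto\int_\Om|u-c|^p\phi$ is minimal at $c=0$. If $\phi$ is log-concave, then
\begin{equation}\label{f:PW}
\mu_p(\Om,\phi)\ge\Big(\frac{\pi_p}{D_\Om}\Big)^p,\qquad
\pi_p:=\int_\R\frac{ds}{1+\frac{|s|^p}{p-1}}=2\pi\frac{(p-1)^{1/p}}{p\sin(\pi/p)}\,.
\end{equation}
This is due to Payne and Weinberger \cite{PW} for $p=2$ and $\phi\equiv1$ (see also \cite{Beb}), to Esposito, Nitsch and Trombetti \cite{ENT} for $p\ge2$ and $\phi\equiv1$, and to Ferone, Nitsch and Trombetti \cite{FNT} in general.

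Hang and Wang \cite{HW} conjectured that, in the linear case, the deficit in \eqref{f:PW} controls the square of the width of $\Om$. Amato, Bucur and Fragal\`a \cite{ABF1} proved this in a stronger form, with the width replaced by the second semi-axis of the John ellipsoid (the ellipsoid of largest volume contained in $\Om$). Wang and Xu \cite{WX} gave another proof for $N=2$, $p=2$ and $\phi\equiv1$. The nonlinear weighted inequality was obtained in \cite{ABF2}, with an explicit constant for $N=2$, and the case $p=1$ is treated in \cite{BF}.

The purpose of this note is to give a short proof of \cite[Theorem 1]{ABF2}, in the following form.

\begin{theorem}\label{t:main}
Let $p\in(1,+\infty)$, $N\ge2$ and $m>0$. Let $\Om\subset\R^N$ be an open bounded convex set with John semi-axes $a_1\ge\dots\ge a_N$, and let $\phi:\Om\to(0,+\infty)$ be such that $\phi^{1/m}$ is concave. Then
\begin{equation}\label{f:main}
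\mu_p(\Om,\phi)\ge\Big(\frac{\pi_p}{D_\Om}\Big)^p+\ka_0\,\frac{a_2^2}{D_\Om^{p+2}}\,,\qquad\text{with}\quad
\ka_0:=\frac{\pi_p^{\,p-2}}{10^5\,p\,(N+m+5p)^2}\,.
\end{equation}
\end{theorem}

The Payne-Weinberger method reduces the problem to segments in $\Om$, and a segment of length close to $D_\Om$ with an almost constant weight gives no excess. In \cite{ABF1,ABF2} this obstacle is overcome by showing that not too many cells of a partition can be of this kind. That requires a case analysis of planar partitions, a lower bound for the area of the cells (based on an $L^\infty$ estimate for eigenfunctions and on spectral convergence for collapsing domains), and a further reduction when $N\ge3$. The proof in \cite{WX} compares the eigenfunction with its cross-sectional averages, by means of refined gradient estimates.

Here we change the weight first, so that segments can be treated one at a time. Let $D_\Om=1$, and write $x=(x_1,x')\in\R\times\R^{N-1}$.
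\begin{itemize}
\item[--] Given a test function $u$, we replace $\phi$ by a weight $\psi$ which, in suitable coordinates, is uniformly log-concave in $x'$. The Rayleigh quotient of $u$ does not increase (Section \ref{s:affine}).
\item[--] Since $\psi$ is still power-concave, the measure $|u|^p\psi\,dx$ cannot concentrate near the $x_1$-axis (Section \ref{s:moment}).
\item[--] A segment now gives an excess unless it is both long and almost parallel to the $x_1$-axis. By the Pythagorean theorem, all such segments are close to that axis. So the excess is at least of order $|x'|^2$, and the theorem follows (Section \ref{s:proof}).
\end{itemize}
No result of \cite{ABF1,ABF2,WX} is used, nor is the inequality \eqref{f:PW}. Eigenfunctions appear only in dimension one. We do not discuss the second main result of \cite{ABF2}, on the asymptotic shape of almost optimal domains and weights.

\begin{remark}[origin of the ingredients]
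Gaining uniform log-concavity through repeated multiplication by affine functions is the idea of Eldan's stochastic localization \cite{E}; see also \cite{CE}. A version which preserves the integral of a given function, at the cost of one exceptional direction, appears in \cite{EKZ}. Lemma \ref{l:affine} is a finite, deterministic analogue of it. The observation that a concave factor in the weight improves the one-dimensional bound is already central in \cite{ABF1,ABF2}, where that factor is the profile of a cell. Lemma \ref{l:loc} is a form of the classical localization lemma \cite{PW,LS,KLS}, and the Riccati substitution in Proposition \ref{p:1d} is the one used in \cite{FNT} for exponential weights.
\end{remark}

\begin{remark}[comparison with the known constant]
For $N=2$ and integer $m\ge1$, the constant in \cite[Theorem 1]{ABF2} is $\frac16\ka_1\ka_2^2(7\cdot16\cdot256)^{-2}$. The definitions given there imply $\ka_1\le1$ and $\ka_2\le(p(m+2))^{-3}$, so that constant is at most $10^{-9}(p(m+2))^{-6}$. The constant in \eqref{f:main} is at least $10^{-7}p^{-3}(m+2)^{-2}$. Hence Theorem \ref{t:main} also contains the explicit part of that statement.
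\end{remark}

\begin{remark}[sharpness]
Thin rectangles show that the power $2$ of $a_2$ is optimal, see \cite{ABF2}. For fixed $p$ and $N$, the rate $m^{-2}$ of $\ka_0$ as $m\to+\infty$ is optimal too. Indeed, let $\Om=\{|x|<\frac12\}$ and $\phi=(1-2|x'|)^m$, and test \eqref{f:mu} with the odd first Neumann eigenfunction of $(-\frac12,\frac12)$, as a function of $x_1$. The chord of $\Om$ over $x'$ has length at least $1-4|x'|^2$, and the mean value of $4|x'|^2$ with respect to $\phi\,dx'$ is $\frac{N(N-1)}{(N+m)(N+m+1)}$. Therefore $\mu_p(\Om,\phi)\le\pi_p^p+O(m^{-2})$, while $a_2=\frac12$.
\end{remark}

\section{Modification of the weight by affine factors}\label{s:affine}

From now on, $K\subset\R^N$ denotes a convex body (a compact convex set with nonempty interior) \emph{of diameter less than $1$}. Functions in $C^1(K)$ are meant to be of class $C^1$ in a neighbourhood of $K$.

\begin{lemma}\label{l:affine}
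Let $F,G\in C(K)$ satisfy $\int_KF=0$ and $\int_KG\le0$. Then there exist affine functions $\ell_2,\dots,\ell_N:K\to(0,1)$, with orthonormal gradients, such that
$$\int_KF\,\ell_2\cdots\ell_N=0\qquad\text{and}\qquad\int_KG\,\ell_2\cdots\ell_N\le0\,.$$
\end{lemma}

\begin{proof}
Let $2\le j\le N$. Assume that $\ell_2,\dots,\ell_{j-1}$ have been chosen, and that their product $P$ satisfies $\int_KFP=0$ and $\int_KGP\le0$; for $j=2$ we take $P=1$. Since $j-1<N$, there is a unit vector $e$ orthogonal to the $j-1$ vectors
$$\nabla\ell_2,\ \dots,\ \nabla\ell_{j-1},\qquad\int_Kx\,F(x)P(x)\,dx\,.$$
As $K$ has diameter less than $1$, we can choose $c\in\R$ so that $\ell(x):=e\cdot x+c$ maps $K$ into $(0,1)$. Then
$$\int_KFP\ell=\int_KFP(1-\ell)=0\qquad\text{and}\qquad\int_KGP\ell+\int_KGP(1-\ell)\le0\,.$$
One of the last two integrals is nonpositive, and we take $\ell_j=\ell$ or $\ell_j=1-\ell$ accordingly.
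\end{proof}

\section{Second moment estimate for test functions}\label{s:moment}

The next lemma will be applied to $\rho=|u|^p$. It is the only place where log-concavity of the weight would not be sufficient.

\begin{lemma}\label{l:moment}
Let $z\in K$ and $k\ge0$, and let $\psi\in C(K)$ be a positive function such that
\begin{equation}\label{f:contraction}
\psi((1-s)x+sz)\ge(1-s)^k\psi(x)\qquad\forall x\in K,\ \forall s\in[0,1)\,.
\end{equation}
If $\rho\in C^1(K)$ is nonnegative, with $\int_K\rho\,\psi=1$ and $\int_K|\nabla\rho|\,\psi\le M$, then
$$\int_K|x'|^2\rho\,\psi\ge\frac{|z'|^2}{48\,(N+k+2M)^2}\,.$$
\end{lemma}

\begin{proof}
Set $T_s(x):=(1-s)x+sz$ and $t:=\frac1{2(N+k+2M)}$. Let $s\in[0,t]$, so that $T_s(K)\subset K$ and $(1-s)^{N+k}\ge1-(N+k)s\ge\frac12$. By \eqref{f:contraction} and a change of variables, every nonnegative $g\in C(K)$ satisfies
\begin{equation}\label{f:double}
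\int_K(g\circ T_s)\,\psi\le(1-s)^{-N-k}\int_{T_s(K)}g\,\psi\le2\int_Kg\,\psi\,.
\end{equation}
Since $|z-x|\le1$ on $K$, it follows that
$$\int_K|\rho\circ T_t-\rho|\,\psi\le\int_0^t\!\!\int_K(|\nabla\rho|\circ T_s)\,\psi\,dx\,ds\le2tM\le\frac12\,.$$
Thus $\sigma:=\min\{\rho,\rho\circ T_t\}$ satisfies $\int_K\sigma\psi\ge\frac12$. On the other hand, $tz=T_t(x)-(1-t)x$ gives
$$t^2|z'|^2\le2|x'|^2+2|(T_t(x))'|^2\qquad\forall x\in K\,.$$
We multiply by $\sigma\psi$, integrate, and use \eqref{f:double} with $g=|x'|^2\rho$. This yields
$$\frac{t^2|z'|^2}2\le2\int_Kg\,\psi+2\int_K(g\circ T_t)\,\psi\le6\int_K|x'|^2\rho\,\psi\,,$$
which is the claim.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Section \ref{s:1d} contains the one-dimensional estimate. In Section \ref{s:loc} we deduce from it a Poincar\'e inequality on $K$ with a remainder, and in Section \ref{s:end} we combine this inequality with Lemmas \ref{l:affine} and \ref{l:moment}.

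We write $A(s):=1+\frac{|s|^p}{p-1}$, so that $\pi_p=\int_\R\frac{ds}{A(s)}$, and we record that
\begin{equation}\label{f:A}
\frac{s^p}{p-1}\le A(s)\le\frac{p\,s^p}{p-1}\quad\forall s\ge1\,,\qquad\qquad2\le\pi_p\le4\,.
\end{equation}
Indeed, $\pi_p\le2+2\int_1^{+\infty}(p-1)s^{-p}\,ds=4$, while $\pi_p\ge2$ follows from $p\sin(\pi/p)\le\pi\min\{1,p-1\}\le\pi(p-1)^{1/p}$.

\subsection{One-dimensional inequality for uniformly log-concave weights}\label{s:1d}
In this subsection, primes denote derivatives. Sharp comparison results for such weights can be found in \cite{AN} for $p=2$ and in \cite{LW} for general $p$. We only need the following explicit bound, which we prove directly.

\begin{proposition}\label{p:1d}
Let $I=(0,L)$ and $\kappa\ge0$, and let $f=e^{-V}$, where $V:I\to\R$ is such that $V(t)-\frac\kappa2t^2$ is convex. Then every $u\in C^1(\overline I)$ satisfies
\begin{equation}\label{f:1d}
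\int_I|u'|^pf\ge\Big(\frac{\pi_p^2}{L^2}+\frac\kappa{32p^2}\Big)^{\frac p2}\min_{c\in\R}\int_I|u-c|^pf\,.
\end{equation}
\end{proposition}

\begin{proof}
The weight $f$ is bounded, and \eqref{f:1d} is stable under bounded pointwise convergence of weights. So, by shrinking $I$ and mollifying $V$, we may assume that $V\in C^2(\overline I)$ and $V''\ge\kappa$. Then $\mu_p(I,f)=:\lambda^p$ is positive and attained at some function $v$, by the direct method. We have to show that $\lambda^2\ge\frac{\pi_p^2}{L^2}+\frac\kappa{32p^2}$.

\smallskip
{\bf Step 1} (Riccati equation). Given $\eta\in C^1(\overline I)$ and $\varepsilon\in\R$, choose $c$ so that $v+\varepsilon\eta-c$ satisfies the constraint in \eqref{f:mu}. By the convexity of $|\cdot|^p$ and the constraint on $v$,
$$\int_I|v'+\varepsilon\eta'|^pf\ge\lambda^p\int_I|v+\varepsilon\eta-c|^pf\ge\lambda^p\int_I\big(|v|^p+p\varepsilon|v|^{p-2}v\,\eta\big)f\,,$$
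with equality for $\varepsilon=0$. Differentiating the first and the last term at $\varepsilon=0$, we get the weak form of
\begin{equation}\label{f:EL}
-(f|v'|^{p-2}v')'=\lambda^pf|v|^{p-2}v\quad\text{in }I\,,\qquad v'(0)=v'(L)=0\,.
\end{equation}
In particular $v\in C^1(\overline I)$, and $v$ is of class $C^2$ where $v'\ne0$.

The function $f|v'|^{p-1}$ attains its positive maximum at some $t_0\in I$, and $v(t_0)=0$ by \eqref{f:EL}. Up to changing the sign of $v$, we have $v'(t_0)>0$. Let $(a,b)$ be the component of $\{v'>0\}$ containing $t_0$. Then $v'(a)=v'(b)=0$ and $v(a)<0<v(b)$, so that $q:=\lambda v/v'\in C^1(a,b)$ tends to $-\infty$ at $a$ and to $+\infty$ at $b$. On $(a,b)$, equation \eqref{f:EL} reads $(p-1)v''/v'=V'-\lambda|q|^{p-2}q$. Since $q'=\lambda-q\,v''/v'$, we obtain
\begin{equation}\label{f:omega}
\omega:=\frac{q'}{A(q)}=\lambda-\frac{V'q}{(p-1)A(q)}\,,\qquad\int_a^b\omega=\int_\R\frac{ds}{A(s)}=\pi_p\,.
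\end{equation}
Notice that $\omega$ is bounded.

\smallskip
{\bf Step 2} (an integral identity). The function
$$H(s):=\frac1{p-1}\int_{|s|}^{+\infty}\frac{r\,dr}{A(r)^2}$$
is positive, of class $C^1$, and vanishes at $\pm\infty$. Moreover $(H(q))'=-\frac{q\,\omega}{(p-1)A(q)}$. Multiplying the first equation in \eqref{f:omega} by $\omega$, we get $\omega^2=\lambda\omega+V'\,(H(q))'$. An integration by parts gives
\begin{equation}\label{f:identity}
\lambda\pi_p=\int_a^b\omega^2+\int_a^bV''H(q)\,.
\end{equation}

\smallskip
{\bf Step 3} (estimate of the two integrals). By the Cauchy-Schwarz inequality, the first integral in \eqref{f:identity} is at least $\pi_p^2/L$. In particular, $\lambda\ge\pi_p/L$. To estimate the second one, let $R:=2^{1/(p-1)}$. By \eqref{f:A},
$$\int_{-R}^R\frac{ds}{A(s)}\ge\pi_p-2R^{1-p}=\pi_p-1\ge\frac{\pi_p}2\,,\qquad H(R)\ge\frac{R^{2-2p}}{2p^2}=\frac1{8p^2}\,.$$
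Let $J\subset(a,b)$ be an interval on which $q$ passes from $-R$ to $R$, with $|q|\le R$. By the Cauchy-Schwarz inequality and \eqref{f:identity},
$$\frac{\pi_p^2}4\le\Big(\int_J\omega\Big)^2\le|J|\int_a^b\omega^2\le|J|\,\lambda\pi_p\,.$$
Hence $|J|\ge\frac{\pi_p}{4\lambda}$, and the second integral in \eqref{f:identity} is at least $\kappa|J|H(R)\ge\frac{\kappa\pi_p}{32p^2\lambda}$. Multiplying \eqref{f:identity} by $\lambda/\pi_p$, we conclude that
\[\lambda^2\ge\frac{\lambda\pi_p}L+\frac\kappa{32p^2}\ge\frac{\pi_p^2}{L^2}+\frac\kappa{32p^2}\,.\qedhere\]
\end{proof}

\subsection{Reduction to a segment and Poincar\'e inequality with remainder}\label{s:loc}

\begin{proposition}\label{p:remainder}
Assume that $0\in K\subset\{x_1\ge0\}$. Let $\psi\in C(K)$ be a positive function such that $\log\psi+\frac12|x'|^2$ is concave. Then every $u\in C^1(K)$ with $\int_K|u|^{p-2}u\,\psi=0$ satisfies
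\begin{equation}\label{f:remainder}
\int_K|\nabla u|^p\psi\ge\int_KW|u|^p\psi\,,\qquad\text{where}\quad W(x):=\pi_p^p+\frac{\pi_p^{\,p-2}}{512\,p}\,|x'|^2\,.
\end{equation}
\end{proposition}

We use the localization lemma in the following form. For completeness we recall its proof, following \cite{LS}.

\begin{lemma}\label{l:loc}
Let $F,G\in C(K)$ satisfy $\int_KF=0$ and $\int_KG<0$. Then there exist $X,Y\in K$, possibly equal, and a positive log-concave function $h$ on $(0,1)$ such that
$$\int_0^1F(X+s(Y-X))\,h(s)\,ds=0\,,\qquad\int_0^1G(X+s(Y-X))\,h(s)\,ds<0\,.$$
\end{lemma}

\begin{proof}
Let $E_1,E_2,\dots$ be the affine subspaces of codimension $2$ defined by equations with rational coefficients. We construct convex bodies $K=K_0\supset K_1\supset\dots$ on which $F$ has zero integral. Rotating by the angle $\pi$ a half-space whose boundary contains $E_i$, we find by continuity a hyperplane through $E_i$ such that $F$ has zero integral on both parts into which it divides $K_{i-1}$. We let $K_i$ be a part of positive volume on which the mean value of $G$ is not larger than on $K_{i-1}$.

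The set $\bigcap_iK_i$ contains no triangle. Otherwise, some $E_i$ would meet the plane of the triangle at exactly one point, interior to the triangle, and every hyperplane through $E_i$ would leave points of the triangle strictly on both sides. Hence the sets $K_i$ decrease to a segment $[X,Y]$. If $X=Y$, we conclude by continuity, with $h\equiv1$.

If $X\ne Y$, we project the uniform probability measure of $K_i$ orthogonally onto the line $s\mapsto X+s(Y-X)$, and call $h_i(s)$ the resulting density. By the Brunn-Minkowski inequality \cite{S}, $h_i^{1/(N-1)}$ is concave on its support, and these supports are intervals decreasing to $[0,1]$. Thus $h_i\le N$, and a subsequence converges on $(0,1)$ to a positive log-concave probability density $h$. Since $F$ and $G$ are uniformly continuous, their mean values on $K_i$ converge along this subsequence to the two integrals in the statement.
\end{proof}

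\begin{proof}[Proof of Proposition \ref{p:remainder}]
Suppose that \eqref{f:remainder} fails, and let $X,Y,h$ be given by Lemma \ref{l:loc} for
$$F=|u|^{p-2}u\,\psi\,,\qquad G=(|\nabla u|^p-W|u|^p)\,\psi\,.$$
We have $X\ne Y$, because $G\ge0$ wherever $F=0$. We may assume that $X_1\le Y_1$, and we set
$$L:=|Y-X|\le1\,,\qquad d:=Y_1-X_1\,,\qquad\kappa:=|Y'-X'|^2=L^2-d^2\,.$$
Since $0\in K\subset\{x_1\ge0\}$, we have $|Y|\le1$ and $Y_1\ge d$, so that $|Y'|^2\le1-d^2$. As $|Y'-X'|^2\le1-d^2$ too, the triangle inequality gives
\begin{equation}\label{f:pyth}
|x'|^2\le4(1-d^2)\qquad\forall x\in[X,Y]\,.
\end{equation}

We parametrize $[X,Y]$ by arc length $t\in(0,L)$, and regard $u$ and $f:=h\psi$ as functions of $t$. Along the segment, $\frac12|x'|^2$ has second derivative $\kappa/L^2\ge\kappa$, so $\log f+\frac\kappa2t^2$ is concave. Moreover $\int_0^L|u|^{p-2}u\,f=0$. Hence Proposition \ref{p:1d} gives
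\begin{equation}\label{f:segment}
\int_0^L|\nabla u|^pf\ge\Lambda^{p/2}\int_0^L|u|^pf\,,\qquad\text{with}\quad\Lambda:=\frac{\pi_p^2}{L^2}+\frac{L^2-d^2}{32p^2}\,.
\end{equation}
From $\pi_p^2/L^2\ge\pi_p^2+1-L^2$ and \eqref{f:pyth}, we get
$$\Lambda\ge\pi_p^2+\frac{1-d^2}{32p^2}\ge\pi_p^2\Big(1+\frac{|x'|^2}{128\,p^2\pi_p^2}\Big)\qquad\forall x\in[X,Y]\,.$$
Since $(1+s)^{p/2}\ge1+\frac p2\log(1+s)\ge1+\frac p4s$ for $s\in[0,1]$, it follows that $\Lambda^{p/2}\ge W$ on $[X,Y]$. Then \eqref{f:segment} shows that $Gh$ has nonnegative integral along the segment, a contradiction.
\end{proof}

\subsection{Conclusion in any dimension $N\ge2$}\label{s:end}
By scaling and translating, we assume that $D_\Om=1$ and that the John ellipsoid of $\Om$ is centred at the origin.

\smallskip
{\bf Step 1} (reduction to smooth functions). Fix $r\in(0,1)$ and let $K:=r\overline\Om\subset\Om$. This convex body has diameter $r<1$ and contains a closed two-dimensional disc of radius $ra_2$. The weight $\phi$ is continuous and positive on it. It is enough to prove that
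\begin{equation}\label{f:goal}
\int_K|\nabla u|^p\phi\ge\big(\pi_p^p+\ka_0r^2a_2^2\big)\min_{c\in\R}\int_K|u-c|^p\phi\qquad\forall u\in C^1(K)\,.
\end{equation}
Indeed, \eqref{f:goal} extends by mollification to every $u\in W^{1,p}(\Om,\phi)\subset W^{1,p}_{\rm loc}(\Om)$. For such a function, the minimizing constants $c$ stay bounded as $r\to1$, and \eqref{f:main} follows from Fatou's lemma.

Let then $u\in C^1(K)$ be nonconstant. After subtracting a constant, we have $\int_K|u|^{p-2}u\,\phi=0$, and we must show that
$$Q:=\frac{\int_K|\nabla u|^p\phi}{\int_K|u|^p\phi}\ge\pi_p^p+\ka_0r^2a_2^2\,.$$
We may assume that $Q\le5^p$, because $a_2\le1$ and $5^p\ge(\pi_p+1)^p\ge\pi_p^p+\pi_p^{p-1}\ge\pi_p^p+\ka_0$.

\smallskip
{\bf Step 2} (change of weight). We apply Lemma \ref{l:affine} to $F=|u|^{p-2}u\,\phi$ and $G=(|\nabla u|^p-Q|u|^p)\phi$, and we set $\psi:=\phi\,\ell_2\cdots\ell_N$. After multiplying $u$ by a positive constant, we have
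\begin{equation}\label{f:normal}
\int_K|u|^{p-2}u\,\psi=0\,,\qquad\int_K|u|^p\psi=1\,,\qquad\int_K|\nabla u|^p\psi\le Q\,.
\end{equation}
We now choose new orthonormal coordinates, in which $\nabla\ell_j$ is the $j$-th basis vector for $j=2,\dots,N$, and the origin is a point of $K$ where $x_1$ is minimal. Each $\ell_j$ depends only on $x_j$, and $\partial_j^2\log\ell_j=-\ell_j^{-2}\le-1$. Since $\phi$ is log-concave, $\log\psi+\frac12|x'|^2$ is concave. By Proposition \ref{p:remainder} and \eqref{f:normal},
\begin{equation}\label{f:excess}
Q\ge\pi_p^p+\frac{\pi_p^{\,p-2}}{512\,p}\int_K|x'|^2|u|^p\psi\,.
\end{equation}

\smallskip
{\bf Step 3} (estimate of the remainder). The disc of radius $ra_2$ contained in $K$ has a diameter orthogonal to the $x_1$-axis. One of its endpoints, say $z$, satisfies $|z'|\ge ra_2$. Since $\phi^{1/m},\ell_2,\dots,\ell_N$ are positive and concave, $\psi$ satisfies \eqref{f:contraction} with $k=m+N-1$. The function $\rho:=|u|^p$ belongs to $C^1(K)$ and, by H\"older's inequality and \eqref{f:normal},
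$$\int_K|\nabla\rho|\,\psi=p\int_K|u|^{p-1}|\nabla u|\,\psi\le p\,Q^{1/p}\le5p\,.$$
Thus Lemma \ref{l:moment} applies with $M=5p$. As $N+k+2M\le2(N+m+5p)$, it gives
$$\int_K|x'|^2|u|^p\psi\ge\frac{r^2a_2^2}{192\,(N+m+5p)^2}\,.$$
Inserting this bound into \eqref{f:excess}, and using $512\cdot192<10^5$, we obtain $Q\ge\pi_p^p+\ka_0r^2a_2^2$. This proves \eqref{f:goal}, and hence Theorem \ref{t:main}. \qed

\end{document}
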